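\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\KS}{\mathrm{KS}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{On a Hungarian embedding for tail analysis of network data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A threshold selection rule looks at all parts of an empirical tail at once. For iid data, such rules can be analyzed with the Koml\'os--Major--Tusn\'ady embedding. We prove an embedding with the same logarithmic error for the degrees of linear preferential attachment networks, including the directed model of Bollob\'as, Borgs, Chayes and Riordan. The number of nodes of degree at least $x$ is coupled with one explicit Gaussian process, simultaneously for all $x$, with an error of order $\log k$ where about $k$ such nodes are expected. The resulting uniform error of order $\log n$ is optimal. For the standard directed and undirected models, we also show that the positive degrees fluctuate no more than an iid sample in any direction. Hence every convex symmetric confidence region for iid data remains valid for these networks, up to the logarithmic error. This yields confidence intervals around the Hill statistic which need no model parameters and hold after any threshold selection. The proof carries the classical coupling through a change of measure.
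\end{abstract}

\noindent\textbf{Key words.} Power Laws, Threshold Selection, Hill Estimators, Strong Approximation, Preferential Attachment

\smallskip
\noindent\textbf{AMS subject classifications.} 60F17, 62G32, 62G30, 62G15, 05C80

\section{Introduction}

In many observed networks, most nodes have a handful of links while a few have thousands, and the frequency of large degrees decays roughly like a power. The index of this power law is among the most frequently reported network statistics. It is nearly always estimated with tools that were designed for independent observations: one picks a threshold, fits a Pareto law to the degrees above it, and attaches an error bar computed as if the nodes were a random sample.

The degrees of a network are not a random sample. In the preferential attachment (PA) models \cite{BA,BBCR}, which are the usual explanation of the power law, old nodes have larger degrees than young ones, and all nodes compete for the same edges. Moreover, the threshold is chosen after many candidates have been inspected. To understand the estimate, one therefore needs the joint behavior of a dependent tail over all thresholds.

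\subsection{Threshold selection and the Hungarian construction}

Let $N(x)$ be the number of nodes with degree at least $x$. For an integer threshold $x\ge1$, put
\begin{equation}\label{eq:HKS}
H[N](x):=\frac1{N(x)}\sum_{y>x}N(y)\log\frac y{y-1},\qquad
\KS[N](x):=\sup_{z\ge1}\Big|\frac{N(\lceil zx\rceil)}{N(x)}-z^{-1/H[N](x)}\Big|.
\end{equation}
The first quantity is the mean of $\log(\text{degree}/x)$ over these nodes, and its reciprocal is the Hill estimator \cite{Hill}. The second is the Kolmogorov--Smirnov distance from the fitted Pareto law. The minimum distance selection procedure (MDSP) of Clauset et al.\ \cite{CSN} minimizes this distance over the threshold.

Drees, Jan{\ss}en, Resnick and Wang \cite{DJRW} analyzed the MDSP for iid data by means of the Hungarian construction of Koml\'os, Major and Tusn\'ady \cite{KMT}. In the form due to Mason and van Zwet \cite{MvZ}, this construction replaces all tail counts of an iid sample by a Gaussian process, with an error $O(\log k)$ where $k$ exceedances are expected. For the directed PA model, \cite{DJRW} had to rely on simulations, and it names the lack of such an embedding as the obstacle.

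The known results for networks are of three kinds. First, finitely many counts of fixed degrees are asymptotically normal \cite{Mori,RS,WR17,BB}; for urns with finitely many colors there are also strong approximations with polynomial errors \cite{BHZ}. Second, the counts of large degrees concentrate \cite{BL,Gre}, and the Hill estimator is consistent \cite{WR19}. The third kind is closest to our work. For the undirected model with a fixed number of edges per node, Wang \cite{Wang} proves a functional central limit theorem for the tail counts at any one intermediate scale. Building on earlier work on the normality of the Hill estimator, that paper derives the limit law of the MDSP and finds that the limit variances are smaller than for iid data. For iid data with a general regularly varying tail, consistency of the MDSP is shown in \cite{BCHZ}. To our knowledge, no strong approximation of the whole degree distribution has been available for any PA model.

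\subsection{Summary}

We consider a class of linear PA models which contains the directed model simulated in \cite{DJRW} and the undirected model of \cite{Wang}. Every tail index $\alpha>1$ is allowed. We will show:
\begin{itemize}
\item All tail counts, from the smallest degree to the largest, can be coupled with one explicit Gaussian process with the logarithmic error known from iid data (Theorem \ref{th:main}). The logarithm cannot be improved (Theorem \ref{th:lower}).
\item In the standard directed and undirected models, the covariance of the distribution of positive degrees is dominated by that of an iid sample (Theorem \ref{th:dom}). Thus iid confidence regions remain valid, simultaneously over all thresholds (Corollaries \ref{cor:bands} and \ref{cor:ci}).
\end{itemize}

The dyadic scheme behind \cite{KMT} uses independence at every level, and we do not try to imitate it. Instead, we view the degrees as an iid sample reweighted by a likelihood ratio. The Gaussian process that we want is, in the same way, a reweighted version of the Gaussian partner of that sample. We extend the classical coupling so that the two likelihood ratios nearly agree, and then reweight the coupling itself. Matching the likelihood ratios requires only a crude approximation, and the logarithmic error survives unchanged. The comparison of likelihoods on a Hungarian probability space goes back to Nussbaum \cite{Nus}, who used it to compare statistical experiments. The P\'olya urn description of PA graphs and the negative binomial approximation of single degrees are well known \cite{BBCS,Ross}.

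Section \ref{sec:model} introduces the model and the Gaussian process. Section \ref{sec:embed} contains the embedding, and Section \ref{sec:iid} the comparison with iid data. The proofs are collected in the appendix.

\section{Linear preferential attachment (PA) networks}\label{sec:model}

\subsection{The linear PA model}

Every node has a degree and a positive weight. The network starts from a fixed finite nonempty set of nodes and grows in steps, whose types $J_1,J_2,\dots$ are iid on a finite set with probabilities $\pi_j$. A type $j$ specifies numbers $e_j\in\N_0$ and $a_j\ge0$ with $b_j:=a_j+e_j>0$, and, if $a_j>0$, an initial degree $d_j\in\N_0$. A step of type $j$ has two parts.
\begin{itemize}
\item Repeat $e_j$ times: choose an existing node with probability proportional to its weight, and add one to its weight and to its degree.
\item Then, if $a_j>0$, add a node with weight $a_j$ and degree $d_j$.
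\end{itemize}
We assume that $\mu:=\sum\pi_je_j$ and $\nu:=\sum\pi_ja_j$ are positive, and put
\[
\sigma:=\mu+\nu,\qquad \alpha:=\sigma/\mu>1 .
\]
Let $N_n(x)$ be the number of nodes with degree at least $x$ after $n$ steps.

\begin{description}
\item[Example I:] The in-degrees of the directed model of \cite{BBCR} with offset $\delta>0$ correspond to three types. The new edge comes from a new node ($e_1=1$, $a_1=\delta$, $d_1=0$), joins two old nodes ($e_2=1$, $a_2=0$), or points to a new node ($e_3=0$, $a_3=1+\delta$, $d_3=1$). Here $\alpha=(1+\delta(\pi_1+\pi_3))/(\pi_1+\pi_2)$. Out-degrees are covered by symmetry.
\item[Example II:] The undirected model in which each new node attaches $m$ edges in turn, with offset $\delta>-m$, has a single type with $e=d=m$ and $a=m+\delta$. Here $\alpha=2+\delta/m$.
\end{description}
The class also contains models with bounded random initial degrees or finitely many additive fitness values.

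\subsection{Power law and Gaussian fluctuations of the degree counts}

Write $(a)_y$ for the rising factorial, and let
\[
\NB(y;a,\theta):=\frac{(a)_y}{y!}\,\frac{\theta^y}{(1+\theta)^{a+y}},\qquad y\in\N_0,
\]
be the negative binomial law with mean $a\theta$. It is the point mass at $0$ if $a\theta=0$. Let $T$ be uniform on $(0,1)$, let $J\sim\pi$ be independent of $T$, and given both let $Y\sim\NB(\cdot\,;a_J,T^{-1/\alpha}-1)$. Put $D:=d_J+Y$ if $a_J>0$, and $D:=-1$ otherwise. One should think of $T$ as the relative time of a step, and of $D$ as the final degree of the node that it creates. Integration over $T$ gives
\[
P\{Y=y\mid J=j\}=\frac{\alpha\,\Gamma(a_j+\alpha)}{\Gamma(a_j)}\,\frac{\Gamma(a_j+y)}{\Gamma(a_j+\alpha+y+1)}\qquad\text{if }a_j>0 .
\]
So, for some $c_0>0$ and as $x\to\infty$,
\begin{equation}\label{eq:tail}
p(x):=P\{D\ge x\}=c_0x^{-\alpha}\big(1+O(1/x)\big),\qquad P\{D=x\}\sim\alpha c_0x^{-\alpha-1}.
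\end{equation}

For a function $g$ with $g(-1)=0$ and $Eg(D)^2<\infty$, let $G(t):=E(g(D)\mid T=t)$ and $\hat G(t):=t^{-1}\int_0^tG$. Define
\begin{equation}\label{eq:psi}
\psi_g:=g(D)-\hat G(1)-\frac{b_J-(a_J+Y)T^{1/\alpha}}{\mu}\big(G(T)-\hat G(T)\big)-\frac{b_J}{\sigma}\big(\hat G(T)-\hat G(1)\big).
\end{equation}
Then $E(\psi_g\mid T)=0$. Let $Z$ be the centered Gaussian process with
\[
\Cov(Z(g),Z(h))=E\psi_g\psi_h ,
\]
and abbreviate $Z(x):=Z(1_{[x,\infty)})$. For iid data only the first two terms of \eqref{eq:psi} would be present. Hardy's inequality $\|\hat G\|_2\le2\|G\|_2$ shows that
\begin{equation}\label{eq:hardy}
E(\psi_g-g(D))^2\le C\,EG(T)^2,\qquad\text{and so}\qquad \Var Z(g)\le C\,Eg(D)^2 .
\end{equation}
Here and below, $c$ and $C$ are positive constants which may change from line to line. They depend only on the model, including its initial network, unless an index shows otherwise.

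\section{The embedding}\label{sec:embed}

Our main result says that $N_n$ may be replaced with the Gaussian process
\[
\tilde N_n(x):=np(x)+n^{1/2}Z(x)
\]
on its entire range.

\begin{theorem}\label{th:main}
For all $n\ge1$ and $r\ge1$, the network after $n$ steps and the process $Z$ can be defined on one probability space such that, with probability at least $1-Cr^{-c}$,
\begin{equation}\label{eq:main}
|N_n(x)-\tilde N_n(x)|\le r+C\log\big(1+np(x)\big)\qquad\text{for all }x\in\N_0,
\end{equation}
and no degree exceeds $rn^{1/\alpha}$.
\end{theorem}

With $r=\log n$, the error is at most $C\log n$ with probability tending to $1$. In particular, $Z$ is the limit in the central limit theorems for fixed degrees. The theorem shows that this limit stays accurate up to the largest hubs. At a threshold with $k=np(x)$ expected exceedances, the error $\log k$ is to be compared with the sampling scale $k^{1/2}$. No better order is possible.

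\begin{theorem}\label{th:lower}
There is a constant $c>0$ such that, for every sequence of couplings of the network with $Z$,
\[
P\Big\{\sup_x|N_n(x)-\tilde N_n(x)|\ge c\log n\Big\}\to1 .
\]
\end{theorem}

We next turn to the statistics \eqref{eq:HKS}. The Hill statistic at threshold $x$ estimates the mean log-excess
\[
H(x):=H[p](x)=E\big(\log(D/x)\mid D\ge x\big)=1/\alpha+O(1/x).
\]
Let $g_x(D):=(\log(D/x)-H(x))1_{\{D\ge x\}}$.

\begin{corollary}\label{cor:hill}
Under the coupling of Theorem \ref{th:main}, the following holds with probability at least $1-Cr^{-c}$. For all $x\ge1$ with $k:=np(x)\ge C_r$,
\begin{gather}
\big|H[N_n](x)-H[\tilde N_n](x)\big|+\big|\KS[N_n](x)-\KS[\tilde N_n](x)\big|\le C_r\frac{\log^2k}{k},\label{eq:KSapprox}\\
\big|N_n(x)\big(H[N_n](x)-H(x)\big)-n^{1/2}Z(g_x)\big|\le C_r\log^2k .\label{eq:Hillapprox}
\end{gather}
\end{corollary}

This is a network counterpart of \cite[Theorem 2.1]{DJRW}, and its remainder is no larger than the one obtained there for exact Pareto samples. It describes the whole Hill plot and the whole MDSP criterion through a single Gaussian process.

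\section{Deviations from the iid model}\label{sec:iid}

The covariance of $Z$ depends on all model parameters, and an analyst who uses the Hill estimator usually does not want to fit them. So it matters whether treating the degrees as independent errs on the safe side. For directed networks the answer is not obvious, because the random step types act as common shocks on all older nodes. Nevertheless, the answer is positive for all parameter values.

\begin{theorem}\label{th:dom}
Consider Example I or II. If $g(-1)=g(0)=0$, $Eg(D)=0$ and $Eg(D)^2<\infty$, then
\[
\Var Z(g)\le Eg(D)^2 .
\]
In Example II, more precisely, $\Var Z(g)=Eg(D)^2-(1+1/m)EG(T)^2$.
\end{theorem}

The factor $1+1/m$ was found in \cite{Wang} for the limit of large degrees in Example II.

Together with the embedding, this gives a comparison for finite networks. Let $F(x):=p(x)/p(1)$, $x\ge1$, be the limiting survival function of the positive degrees, and let $U_n(x):=N_n(x)-N_n(1)F(x)$. Let $U_n^*$ be the same process computed from an iid sample of size $\lceil np(1)\rceil$ with survival function $F$.

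\begin{corollary}\label{cor:bands}
Consider Example I or II. For all $n,r\ge1$ and every convex symmetric set $\mathcal C\subset\R^{\N}$ which is closed in the product topology,
\[
P\{U_n\in\mathcal C+\mathcal E\}\ge P\{U_n^*\in\mathcal C\}-Cr^{-c},
\]
where $\mathcal E:=\{f:|f(x)|\le C(r+\log(1+np(x)))\text{ for all }x\}$.
\end{corollary}

For the Hill statistic there is a band which can be computed from the degrees alone. Write $\hat H(x):=H[N_n](x)$. Let $\hat V(x)$ be the sum of $(\log(\text{degree}/x)-\hat H(x))^2$ over the nodes of degree at least $x$. Choose $\beta\in(0,1)$ and any deterministic numbers $u_n\ge1$, and let
\[
f_\beta(u):=\Big((u+u_n)\log\frac{u+u_n}{\beta^2u_n}\Big)^{1/2}
\]
be the boundary of Robbins and Siegmund \cite{RoSi}.

\begin{corollary}\label{cor:ci}
Consider Example I or II, and let $k_n\to\infty$ arbitrarily slowly. Then
\[
\liminf_{n\to\infty}P\Big\{|\hat H(x)-H(x)|\le\frac{f_\beta(\hat V(x))}{N_n(x)}\ \text{ for all }x\ge1\text{ with }N_n(x)\ge k_n\Big\}\ge1-\beta .
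\]
\end{corollary}

Since the band is simultaneous, it may be evaluated at a threshold chosen by the MDSP, by a bootstrap rule or by eye. At a threshold with $k$ exceedances, its width is of order $k^{-1/2}$ if $u_n$ is of order $k$, and at most of order $(k^{-1}\log k)^{1/2}$ if $u_n$ is smaller.

\begin{remark}
The band covers $H(x)$, which differs from $1/\alpha$ by $O(1/x)$. This difference is of smaller order than the width if $N_n(x)=o(n^{2/(\alpha+2)})$. At the threshold chosen by the MDSP it is in general not negligible; see \cite{Wang}, where a correction is given for Example II.
\end{remark}

\section{Conclusions}

The degrees of a linear PA network admit a Gaussian embedding with the same logarithmic error as an iid sample. Questions about threshold selection for these networks can therefore be studied on one explicit Gaussian process. In the standard directed and undirected models, the dependence does not inflate the fluctuations of the positive degrees, so simultaneous iid error bars can be used as they are.

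Some questions remain. Our exceptional probability decays polynomially in $r$, whereas it decays exponentially for iid data. In- and out-degrees are embedded separately, not jointly. Finally, the proof uses the linearity of the attachment rule, and we do not know to which nonlinear rules the result extends.

\appendix
\section{Proofs}

For discrete laws let $d_H^2(P,Q):=1-\sum_y(P(y)Q(y))^{1/2}$. Besides standard martingale and Gaussian inequalities, we use the following results.
\begin{description}
\item[(K)] \cite{KMT}. For $N\ge2$ iid real variables $\xi_i$ with cdf $\Phi$, there is a Brownian bridge $\mathbb B$ such that $\sup_x|\#\{i:\xi_i\le x\}-N\Phi(x)-N^{1/2}\mathbb B(\Phi(x))|\le C\log N$ with probability at least $1-1/N$.
\item[(Y)] Yurinskii's coupling \cite[Section 10.4]{Pol}. Let $\xi_i$ be independent centered vectors in $\R^d$, let $\delta>0$, and put $\varpi:=d\delta^{-3}\sum E|\xi_i|^3$. Then $\sum\xi_i$ can be coupled with a centered Gaussian vector of the same covariance so that their distance exceeds $3\delta$ with probability at most $C\varpi(1+|\log\varpi|)$, and hence at most $C\varpi^{1/2}$.
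\item[(H)] \cite{KLS}, \cite[Section V.4]{JS}. Let $P,Q$ be laws of a finite sequence with the same initial law. Let $h_v$ be the value of $d_H^2$ for the conditional laws of the $v$th term given the earlier ones. Then $d_{TV}(P,Q)\le C\eps^{1/2}+CP\{\sum h_v\ge\eps\}$ for all $\eps>0$.
\item[(F)] F\"ollmer's bound \cite[Proposition 1]{Leh}. If $w$ is a Brownian motion and $q$ is adapted, then the law of $w+\int q$ has relative entropy at most $\frac12E\int q^2$ with respect to Wiener measure.
\end{description}

\begin{lemma}\label{lem:NB}
Let $a$ be one of the positive $a_j$, and write $\rho=1+\theta$. For $S>a$ and $M\in\N_0$, let $\BB(y):=\binom My(a)_y(S-a)_{M-y}/(S)_M$ be the beta-binomial law.
\begin{enumerate}
\item[(i)] $\NB(\cdot\,;a,\theta)$ gives mass at most $C\e^{-x/(4\rho)}$ to $[x,\infty)$.
\item[(ii)] Let $\theta=M/S$. Then each moment of $y/\rho$ under $\BB$ is bounded uniformly in $M$ and $S$, and $d_H^2(\BB,\NB(\cdot\,;a,\theta))\le C/S^2$.
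\item[(iii)] $d_H^2(\NB(\cdot\,;a,\theta'),\NB(\cdot\,;a,\theta))\le C(\theta'-\theta)^2/(\theta\rho)$ for $\theta>0$ and $\theta'\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The moment generating function $(1-\theta(\e^\lambda-1))^{-a}$ is at most $2^a$ at $\lambda=1/(4\rho)$.

(ii) The $l$th factorial moment of $\BB$ is $(a)_lM(M-1)\cdots(M-l+1)/(S)_l$. It is at most $(a)_l\theta^l$, which is that of $\NB$. This gives the moment bounds. For the second claim we may assume that $M\ge1$ and that $S$ is large. By the factorial moments, $w(y):=y/\rho+y(y-1)/(\theta\rho)$ has a bounded second moment under both laws. So both give mass at most $C/S^2$ to the complement of $A:=\{w\le S/4\}$. On $A$ we have $y\le S\rho/4$ and $y\le M$; for the latter, distinguish $\rho\ge2$ and $\rho<2$. The ratio $f:=\BB/\NB$ satisfies
\[
\frac{f(y+1)}{f(y)}=1+\frac{a+1-y/\theta}{S\rho-a-y-1},\qquad 0\le y<M .
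\]
Hence $|f(y)/f(0)-1|\le Cw(y)/S$ on $A$. Summing against $\NB$ shows that $f(0)\le2$. Therefore $\sum_y(\BB(y)^{1/2}-f(0)^{1/2}\NB(y)^{1/2})^2\le C/S^2$. Whatever the value of $f(0)$, this sum is at least $1-(1-d_H^2)^2\ge d_H^2$.

(iii) The Fisher information is $a/(\theta\rho)$, so $d_H\le C|\int_\theta^{\theta'}(s(1+s))^{-1/2}ds|$. This proves the claim if $1+\theta'\ge\rho/2$. Otherwise $(\theta'-\theta)^2\ge\theta\rho/4$, and the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $r$ is large. From now on time runs over $(0,n]$, and
\[
\rho(t):=(n/t)^{1/\alpha},\qquad\theta(t):=\rho(t)-1,\qquad\theta'(t)=-\rho(t)/(\alpha t).
\]
Let $\Lambda$ be the measure $ds\,\pi_j\NB(y;a_j,\theta(s))$ on points $(s,j,y)$. We regard $a,b,e$ and $D$ as functions of the point, and write $\bar g(t)$ for the conditional mean of a function $g$ given $s=t$. The score for the parameter $\theta$ is
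\[
\ell:=\frac{y-a\theta(s)}{\theta(s)\rho(s)},\qquad\text{with}\qquad\bar\ell=\overline{b\ell}=0,\quad\overline{(e-y)\ell}=-\nu,\quad\overline{\ell^2}=\frac\nu{\theta\rho}.
\]

Fix a small $\eta>0$. Starting from $n$, apply the map $m\mapsto\lceil m^{1/(1+\eta)}\rceil$ until a value $m_0\le r/4$ is reached. This divides $(m_0,n]$ into \emph{blocks} $B=(m,m']$ with $2m\le m^{1+\eta/2}\le m'\le m^{1+\eta}$. If $n\le r/4$, there are no blocks, and only \eqref{eq:law}, \eqref{eq:cov} and Step 6 are needed. Otherwise $m_0\ge r^{1/2}$. Divide each block into $K:=\lceil m^{1/100}\rceil$ \emph{cells} of equal length, and let $\tau(t)$ be the right endpoint of the cell containing $t$. A cell is \emph{inner} if its right endpoint is not $n$. We have
\begin{equation}\label{eq:inner}
\rho(t)/\theta(t)\le\alpha n/(n-t),\qquad\text{and so }\rho/\theta\le CK\text{ on inner cells.}
\end{equation}

Within a block, $A\prec A'$ means $A\le C_\eta m^{C\eta}A'$, where the constant in the exponent does not depend on $\eta$. Only finitely many such exponents occur. We take $\eta$ so small that all of them are below $1/1000$, and that $\alpha\eta<1/4$. An event attached to a block is called \emph{likely} if it fails with probability at most $C_\eta m^{-c_\eta}$. Likely events hold in all blocks at once with probability $1-O(r^{-c})$.

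\step{Step 1: the network, read from young to old.}
Write $a_v,e_v$ for the values belonging to $J_v$. Let $S_v\ge cv$ be the total weight after step $v$, and let $R_v$ be the total weight of the same nodes after step $n$. Put $\rho_v:=R_v/S_v$ and $\theta_v:=\rho_v-1$. Let $Y_v$ be the number of times that the node created in step $v$ is chosen up to step $n$, with $Y_v=0$ if $a_v=0$. Then
\[
M_v:=R_v-S_v=\sum_{u>v}(e_u-Y_u).
\]
Merge the nodes present after step $v$ into one. The merged network evolves by the same rule. Given its history, the $M_v$ choices of the merged node are allocated to its members by a P\'olya urn. So, given all types and $Y_{v+1},\dots,Y_n$, the variable $Y_v$ has the law $\BB$ with parameters $a_v,S_v,M_v$.

By Lemma \ref{lem:NB}, the variables $\xi_v:=(Y_v-a_v\theta_v)/\rho_v$ are thus martingale differences in decreasing $v$, with bounded moments of all orders. The event $\mathcal O$ that $|\xi_v|\le v^{1/4}$ for all $v>m_0$ has probability $1-O(1/m_0)$. From $R_{v-1}=R_v-a_v-Y_v$ we get $\rho_{v-1}/\rho_v=1+(e_v-\xi_v)/S_{v-1}$. Hence $\kappa_v:=\log(\rho_v/\rho(v))$ satisfies $\kappa_n=0$ and, on $\mathcal O$,
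\[
\kappa_{v-1}-\kappa_v=\frac{e_v-\mu}{\sigma v}-\frac{\xi_v}{S_{v-1}}+O\Big(\frac{|S_{v-1}-\sigma v|}{v^2}+v^{-3/2}\Big).
\]
Burkholder's inequality gives $\|(\kappa_v-\kappa_u)1_{\mathcal O}\|_l\le C_l(1/v-1/u)^{1/2}$ for all $l\ge2$ and $m_0\le v\le u\le n$. Take $l=4/\eta$ and use a union bound. Apart from the failure of $\mathcal O$, it is likely that
\begin{equation}\label{eq:kappa}
|\kappa_v|\prec m^{-1/2},\qquad|\kappa_v-\kappa_u|\prec|u-v|^{1/2}/m\qquad(m\le u,v\le m').
\end{equation}

We now give the steps artificial times. In each block, let $T_v$, $v\in B$, be the order statistics of $m'-m$ uniform variables on $B$, independent of everything else. For $t\in[m,m']$ put $V(t):=m+\#\{v\in B:T_v\le t\}$. By Bernstein's inequality, it is likely that $|V(t)-t-V(s)+s|\prec(1+|t-s|)^{1/2}$ throughout the block. In the last block it is also likely that $n-T_n\ge m^{-\eta}$. Define
\begin{equation}\label{eq:Deltan}
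\Delta_n(t):=\frac1{S_{V(t)}}\sum_{u:\,T_u>t}(e_u-Y_u)-\theta(t)=\theta_{V(t)}-\theta(t).
\end{equation}
Since $1+\Delta_n(t)/\rho(t)=\exp(\kappa_{V(t)})(t/V(t))^{1/\alpha}$, these events imply
\begin{equation}\label{eq:apriori}
|\Delta_n(t)|\prec\rho(m)m^{-1/2},\qquad|\Delta_n(t)-\Delta_n(s)|\prec\rho(m)(1+|t-s|)^{1/2}/m\qquad(s,t\in B).
\end{equation}

\step{Step 2: the network as a reweighted sample.}
Let $\mathcal D$ consist of all types and of $(T_v,Y_v)_{v>m_0}$, and let $P$ be its law. The first expression in \eqref{eq:Deltan} defines $\Delta_n$ for arbitrary values of $\mathcal D$. At a cell endpoint $\tau$, put $h_\tau:=\Delta_n(\tau)$ if $|\Delta_n(\tau)|\le\theta(\tau)/2$, and $h_\tau:=0$ otherwise. Note that $h_n=0$. We define two further laws of $\mathcal D$, under which the types and times are as before.
\begin{itemize}
\item Under $P_0$, the $Y_v$ are conditionally independent with laws $\NB(\cdot\,;a_v,\theta(T_v))$.
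\item Under $P_1$, they are drawn in decreasing order of $v$ from $\NB(\cdot\,;a_v,\theta(T_v)+h_{\tau(T_v)})$.
\end{itemize}
Let $L:=dP_1/dP_0$.

On the events of Step 1 we have $h_\tau=\Delta_n(\tau)$, by \eqref{eq:inner} and \eqref{eq:apriori}. By Lemma \ref{lem:NB}, the conditional values of $d_H^2$ between $P$ and $P_1$ in one block then have a sum
\begin{equation}\label{eq:hell}
\prec\frac1m+\frac1{m^2}\sum_{v\in B}\big(1+\tau(T_v)-T_v\big)\frac n{n-T_v}\prec\frac1K .
\end{equation}
Indeed, the $i$th cell from the right contains $\prec m/K$ times, and each of its summands is $\prec m/i$. Now (H) yields
\begin{equation}\label{eq:TVP}
d_{TV}(P,P_1)\le Cr^{-c}.
\end{equation}

\step{Step 3: the Gaussian counterpart.}
Let $W$ be Gaussian white noise with control measure $\Lambda$, and put $W_1(g):=W(g-\bar g)$. Let $\zeta$ vanish on $[0,m_0]$ and be a Brownian bridge on each block, with the bridges independent of each other and of $W$. Set
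\[
X_0(g):=W_1(g)+\int\bar g\,d\zeta .
\]
The restrictions of $X_0$ to the blocks are independent. On a block $B$, the field $X_0$ has the covariance of the centered counting measure of $m'-m$ iid points with law $\Lambda|_B/(m'-m)$. Define
\begin{gather*}
k_t:=\frac{1_{\{s>t\}}}s\Big(b-\frac{a+y}{\rho(s)}\Big)-\frac b\alpha\Big(\frac1{s\vee t}-\frac1n\Big),\qquad\kappa(t):=\frac{W_1(k_t)}\sigma,\\
\Delta:=\rho\kappa+\theta'\zeta,\qquad X(g):=X_0(g)+\int_0^n\Delta(t)\,\overline{g\ell}(t)\,dt .
\end{gather*}
We need four properties of $X$.

\emph{(a) The law of the counts.} For $g=1_{\{D\ge x\}}$, the mean $\bar g$ depends on time only through $\theta$, so $\overline{g\ell}=\bar g'/\theta'$. The two terms containing $\zeta$ cancel by partial integration. What remains is $W_1(g-\mu^{-1}\int_0^nt\bar g'(t)k_t\,dt)$. With $\hat g(s):=s^{-1}\int_0^s\bar g$, we have
\[
\int_0^nt\bar g'(t)k_t\,dt=\Big(b-\frac{a+y}{\rho(s)}\Big)\big(\bar g(s)-\hat g(s)\big)+\frac b\alpha\big(\hat g(s)-\hat g(n)\big).
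\]
A comparison with \eqref{eq:psi} shows that
\begin{equation}\label{eq:law}
\big(X(1_{\{D\ge x\}})\big)_{x\in\N_0}=^d\big(n^{1/2}Z(x)\big)_{x\in\N_0}.
\end{equation}

\emph{(b) The linear version of \eqref{eq:Deltan}.} We claim that
\begin{equation}\label{eq:feedback}
\sigma t\,\Delta(t)=X\big((e-y)1_{\{s>t\}}\big)-\theta(t)X\big(b1_{\{s\le t\}}\big).
\end{equation}
Let $A(t):=W_1((e-y)1_{\{s>t\}})$ and $U(t):=W_1(b1_{\{s\le t\}})$. Since $\rho b-a-y=e-y+\theta b$, the definition of $\kappa$ gives $\sigma t\rho\,d\kappa=dA-\theta\,dU-\theta'U\,dt$. Also $(\sigma t\rho)'=\nu\rho$, and $\kappa,A,\theta,\zeta$ vanish at $n$. This gives the first of the identities
\[
\sigma t\rho\kappa=A-\theta U-\nu\int_t^n\rho\kappa,\qquad
\sigma t\theta'\zeta=\int_t^n(\mu-\nu\theta)\,d\zeta-\sigma\theta\zeta-\nu\int_t^n\theta'\zeta .
\]
In the second, both sides equal $-\mu\rho\zeta$. The sum of the two is \eqref{eq:feedback}.

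\emph{(c) A change of measure.} The conditional second moment of $b-(a+y)/\rho(s)$ is bounded, and $0\le\Cov(\zeta(t),\zeta(u))\le t(n-u)/n$ for $t\le u$. Direct integration therefore gives, for $t\le u$,
\begin{equation}\label{eq:cov}
|\Cov(\Delta(t),\Delta(u))|\le C\rho(t)\rho(u)\Big(\frac1u-\frac1n\Big)\Big(1+\log\frac ut\Big),
\end{equation}
with $C$ independent of $\eta$. It also gives $E(\Delta(t)-\Delta(u))^2\prec\rho(m)^2|u-t|/m^2$ within a block.

Let $\lambda:=\ell\,(\theta\rho/\nu)^{1/2}$. Every $g$ splits into $\overline{g\lambda}(s)\lambda$ and a remainder $g^\perp$. The variables $X(g^\perp)=X_0(g^\perp)$ are denoted by $X^\perp$. They are independent of $w_0(t):=X_0(\lambda1_{\{s>t\}})$, which is a Brownian motion in reversed time. Moreover,
\[
X(\lambda1_{\{s>t\}})=w_0(t)+\int_t^nq,\qquad q:=\Delta\,\big(\nu/(\theta\rho)\big)^{1/2}.
\]
Given $X^\perp$, the drift $q$ is adapted in reversed time, because $\overline{k_t\lambda}$ vanishes on $(0,t]$.

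Let $\mathcal G$ consist of the value of the field at $b1_{\{s\le m_0\}}$ and of its restrictions to the blocks. Let $Q_0$ and $Q$ be the laws of $\mathcal G$ for the fields $X_0$ and $X$. By Girsanov's theorem, $Q\ll Q_0$. Under any law of $\mathcal G$ we call the field $X$, and we define $\Delta(t)$ for $t\ge m_0$ by \eqref{eq:feedback}. Put
\[
\tilde L:=\exp\sum_I\Big(\Delta(\tau_I)X(\ell1_I)-\tfrac12\Delta(\tau_I)^2\Lambda(\ell^21_I)\Big),
\]
where $I$ runs over the inner cells and $\tau_I$ is the right endpoint of $I$. Successive conditioning from right to left shows that $Q_1:=\tilde LQ_0$ is a probability measure. Under $Q_1$ the drift is that of $Q$ with $\Delta(\tau(t))$ in place of $\Delta(t)$. Given $X^\perp$, subtracting this drift is a bijection of paths, which is inverted cell by cell, and it carries $Q_1$ to Wiener measure. By (F), the relative entropy of $Q$ with respect to $Q_1$ is thus at most
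\[
\frac12\int_{m_0}^nE\big(\Delta(t)-\Delta(\tau(t))\big)^2\frac{\nu}{\theta(t)\rho(t)}\,dt .
\]
As in \eqref{eq:hell}, each block contributes $\prec1/K$. By Pinsker's inequality,
\begin{equation}\label{eq:TVQ}
d_{TV}(Q,Q_1)\le Cr^{-c}.
\end{equation}

\emph{(d) Rare events of one block stay rare.} If $\varphi\in[0,1]$ is a function of the restriction of the field to a block $B$, then
\begin{equation}\label{eq:contig}
E_Q\varphi\le Cm^{-c}+m^{1/400}(E_{Q_0}\varphi)^{1/2}.
\end{equation}
To see this, note that \eqref{eq:inner} and \eqref{eq:cov} imply $|\Cov(q(t),q(u))|\le C(tu)^{-1/2}(t/u)^{1/4}$ for $t\le u$. So $E\int_Bq^2\le C\eta\log m$. By the Schur test with weight $t^{-1/2}$, the covariance operator of $q$ on $L^2(B)$ has norm at most $C$. Let $h:=(\log m)/200$. For small $\eta$, Gaussian concentration of the norm gives $P\{\int_Bq^2>h\}\le Cm^{-c}$.

Now keep the drift only on $B$, and switch it off once its squared integral reaches $h$. On $\{\int_Bq^2\le h\}$, this does not change the field on $B$. The Girsanov density $\mathcal Z$ which removes the stopped drift satisfies $E\mathcal Z^{-1}\le\e^h$. For the modified field, the Cauchy--Schwarz inequality gives
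\[
E\varphi\le(E\mathcal Z\varphi^2)^{1/2}(E\mathcal Z^{-1})^{1/2}\le(E_{Q_0}\varphi)^{1/2}\e^{h/2}.
\]
This proves \eqref{eq:contig}.

\step{Step 4: a coupling of $P_0$ and $Q_0$.}
Under $P_0$, the points $(T_v,J_v,Y_v)$ of a block are an iid sample from $\Lambda|_B/(m'-m)$, listed in order of time. Write $\Xi(g):=\sum_vg(T_v,J_v,Y_v)-\Lambda(g)$ for $g$ supported on $\{s>m_0\}$. Put $y^*:=\rho(m)m^\eta$ and
\[
\eps_B(j,x):=(\Xi-X)\big(1_{\{s\in B,\ \text{type }j,\ y\ge x\}}\big).
\]
Let $z$ be the vector of at most $3K$ functions consisting of $b1_I$ and $(e-y)1_I/\rho(m)$ for all cells $I$ of $B$, and of $\rho(m)\ell1_I$ for its inner cells. Let $\ell'$ and $\ell''$ be the derivatives of $\ell$ with respect to $\theta$. They satisfy
\begin{equation}\label{eq:ellder}
\overline{\ell'}=-\overline{\ell^2},\qquad|\ell'|\le C(1+y/\rho)\theta^{-2},\qquad|\ell''|\le C(1+y/\rho)\theta^{-3}.
\end{equation}
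We construct a coupling in which, outside an event of probability $\prec1/K$,
\begin{gather}
\max_{v\in B}Y_v<y^*,\qquad
|\eps_B(j,x)|\le\begin{cases}C\log m,&x<y^*,\\ \e^{-x/(16\rho(m))},&x\ge y^*,\end{cases}\label{eq:good1}\\
|\Xi(z)-X(z)|\prec m^{2/5},\qquad|X(z)|\le Km^{1/2},\qquad\max_{I\text{ inner}}\rho(m)^2|\Xi(\ell'1_I)|\le m^{2/3}.\label{eq:good2}
\end{gather}

First apply (K) to the pairs $(j,y)$, ordered lexicographically. This defines $X$ on functions of $(j,y)$ and gives the bound $C\log m$. By Lemma \ref{lem:NB}(i), $\Lambda\{s\in B,\,y\ge x\}\le Cm'\e^{-x/(4\rho(m))}$. So the supremum over $x\ge i\rho(m)$ of the modulus of the Gaussian term in $\eps_B(j,x)$ has mean at most $C(m')^{1/2}\e^{-i/8}$. Markov's inequality, summed over $i\ge\lfloor m^\eta\rfloor$, gives the rest of \eqref{eq:good1} outside an event of probability $C_\eta/m$.

Next write $z=z_1+z_2$, where $z_1$ is the conditional mean of $z$ given $(j,y)$. For fixed $j$, each coordinate of $z$ has the form $\varphi_0(s)+\varphi_1(s)y/\rho(m)$. By \eqref{eq:inner}, $\varphi_0$ and $\varphi_1$ have supremum norm and total variation $\prec K$. The density of $s$ given $(j,y)$ is proportional to $\rho(s)^{-a_j}(\theta(s)/\rho(s))^y$, so $s$ is stochastically decreasing in $y$. Hence the conditional means of $\varphi_0$ and $\varphi_1$, as functions of $y$, also have supremum norm and total variation $\prec K$. Summation by parts gives
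\[
(\Xi-X)(z_1)=\sum_j\Big(z_1(j,0)\eps_B(j,0)+\sum_{x\ge1}\big(z_1(j,x)-z_1(j,x-1)\big)\eps_B(j,x)\Big).
\]
On \eqref{eq:good1} we have $\sup_x(1+x/\rho(m))|\eps_B(j,x)|\prec1$ and $\sum_x|\eps_B(j,x)|\prec\rho(m)$. So each coordinate of $(\Xi-X)(z_1)$ is $\prec K$.

Now condition on the pairs $(j,y)$ of the unordered sample and on their Gaussian partner, and draw the times. Then $\Xi(z_2)$ is a sum of independent centered vectors. Call its conditional covariance $\hat\Sigma$, and put $\Sigma:=E\hat\Sigma$. For one sample point, $E|z|^l\prec K^l$ for $l=3,4$. Apply (Y) conditionally with $\delta=m^{2/5}$, so that $E\varpi\prec K^4m^{-1/5}$. We obtain a standard normal vector $\mathcal N$, independent of the conditioning variables, such that $|\Xi(z_2)-\hat\Sigma^{1/2}\mathcal N|\le3m^{2/5}$ outside an event of probability $\prec K^2m^{-1/10}$. The Powers--St{\o}rmer inequality \cite{PS} states that $\|\hat\Sigma^{1/2}-\Sigma^{1/2}\|_{HS}^2$ is at most the trace norm of $\hat\Sigma-\Sigma$. Hence
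\[
E|(\hat\Sigma^{1/2}-\Sigma^{1/2})\mathcal N|^2\le(3K)^{1/2}E\|\hat\Sigma-\Sigma\|_{HS}\prec K^{5/2}m^{1/2}.
\]
Put $X(z_2):=\Sigma^{1/2}\mathcal N$. This has the correct joint law with the part of $X$ already defined, because $z_2$ is uncorrelated with all functions of $(j,y)$. Draw the rest of $X$ on $B$ from its conditional law. Markov's inequality now gives the first bound in \eqref{eq:good2}. The other two follow from Chebyshev's inequality, since $\Lambda(|z|^2)\prec Km$ and $\sum_I\rho(m)^4\Lambda(\ell'^21_I)\prec K^4m$.

Finally, by (Y) we couple the first $m_0$ types with $X(b1_{\{s\le m_0\}})$ so that
\begin{equation}\label{eq:good0}
|S_{m_0}-\sigma m_0-X(b1_{\{s\le m_0\}})|\le Cm_0^{2/5}
\end{equation}
with probability $1-O(m_0^{-1/10})$. Taking all these couplings independent gives a law $\mathbb P_0$ of $(\mathcal D,\mathcal G)$ with marginals $P_0$ and $Q_0$.

\step{Step 5: reweighting the coupling.}
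Define a law $\mathbb Q$ by drawing $\mathcal G$ from $Q$, and then $\mathcal D$ from its conditional law given $\mathcal G$ under $\mathbb P_0$. We show that under $\mathbb Q$ the data $\mathcal D$ have almost the law of the network.

The conditional probability that \eqref{eq:good1} or \eqref{eq:good2} fails in a block depends only on the field in that block. Its mean under $Q_0$ is $\prec1/K$. By \eqref{eq:contig}, both statements are therefore likely under $\mathbb Q$. The probability of \eqref{eq:good0} is the same as under $\mathbb P_0$. By \eqref{eq:cov} and Gaussian tail bounds, it is also likely under $\mathbb Q$ that, at all cell endpoints,
\[
|\Delta(\tau)|\prec\rho(m)m^{-1/2},\qquad|X(b1_{\{s\le\tau\}})|\prec m^{1/2}.
\]
Let $\mathcal A$ be the intersection of these events over all blocks, so that $\mathbb Q(\mathcal A)\ge1-Cr^{-c}$. We compare $L$ and $\tilde L$ on $\mathcal A$.

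Fix a cell endpoint $\tau$ in a block $(m,m']$. We claim that
\begin{equation}\label{eq:states}
\big|(\Xi-X)\big((e-y)1_{\{s>\tau\}}\big)\big|\prec\rho(m)Km^{2/5},\qquad
\big|S_{V(\tau)}-\sigma\tau-X(b1_{\{s\le\tau\}})\big|\prec Km^{2/5}.
\end{equation}
The contribution of the block itself is bounded by \eqref{eq:good2}. By \eqref{eq:good1}, a later block with left endpoint $\tilde m$ contributes at most $C\rho(\tilde m)\tilde m^\eta\log\tilde m$ to the first expression. These terms have a sum $\prec\rho(m)$, because $\alpha\eta<1/4$. An earlier block contributes at most $C\log\tilde m$ to the second expression, and \eqref{eq:good0} covers the first $m_0$ steps. This proves \eqref{eq:states}.

Since $\Lambda((e-y)1_{\{s>\tau\}})=\int_\tau^n(\mu-\nu\theta)=\sigma\tau\theta(\tau)$, definition \eqref{eq:Deltan} reads
\[
S_{V(\tau)}\Delta_n(\tau)=\Xi\big((e-y)1_{\{s>\tau\}}\big)-\theta(\tau)\big(S_{V(\tau)}-\sigma\tau\big).
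\]
Comparing this with \eqref{eq:feedback}, we find
\[
|\Delta_n(\tau)-\Delta(\tau)|\prec\rho(m)Km^{-3/5}.
\]
In particular $h_\tau=\Delta_n(\tau)$ and $|h_\tau|\prec\rho(m)m^{-1/2}$. By Taylor's formula, the contribution of the block to $\log L$ is
\[
\sum_{I\text{ inner}}\Big(h_{\tau_I}\Xi(\ell1_I)-\tfrac12h_{\tau_I}^2\Lambda(\ell^21_I)+\tfrac12h_{\tau_I}^2\Xi(\ell'1_I)\Big)
\]
plus a remainder. By \eqref{eq:inner}, \eqref{eq:ellder} and \eqref{eq:good1}, the remainder is $\prec K^3m^{-1/2}$ in modulus. For each inner cell, \eqref{eq:good2} and the bound $\rho(m)^2\Lambda(\ell^21_I)\prec m$ give
\begin{gather*}
|h_{\tau_I}\Xi(\ell1_I)-\Delta(\tau_I)X(\ell1_I)|\prec K^2m^{-1/10},\\
|h_{\tau_I}^2-\Delta(\tau_I)^2|\,\Lambda(\ell^21_I)\prec Km^{-1/10},\qquad h_{\tau_I}^2|\Xi(\ell'1_I)|\prec m^{-1/3}.
\end{gather*}
So the contributions of the block to $\log L$ and $\log\tilde L$ differ by $\prec K^3m^{-1/10}\prec1/K$. Summing over the blocks, we obtain $|\log L-\log\tilde L|\le Cr^{-c}$ on $\mathcal A$.

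Both $L\mathbb P_0$ and $\tilde L\mathbb P_0$ are probability measures. By \eqref{eq:TVQ}, the second is within $Cr^{-c}$ of $\mathbb Q$ in total variation. Hence
\[
\int\min(L,\tilde L)\,d\mathbb P_0\ge\e^{-Cr^{-c}}\int_{\mathcal A}\tilde L\,d\mathbb P_0\ge1-Cr^{-c},
\]
and so $d_{TV}(L\mathbb P_0,\mathbb Q)\le Cr^{-c}$. Under $L\mathbb P_0$ the data $\mathcal D$ have law $P_1$. By \eqref{eq:TVP}, their law under $\mathbb Q$ is thus within $Cr^{-c}$ of $P$. By a maximal coupling, we change $\mathcal D$ on an event of probability at most $Cr^{-c}$ so that it has exactly the law $P$. We then draw the rest of the network and the rest of $X$ from their conditional laws. Both now have the correct distribution, and \eqref{eq:good1} holds in all blocks with probability at least $1-Cr^{-c}$.

\step{Step 6: adding up the errors.}
By \eqref{eq:law}, we may put $n^{1/2}Z(x):=X(1_{\{D\ge x\}})$. The contribution of a block to $N_n(x)-\tilde N_n(x)$ is $\sum_{j:a_j>0}\eps_B(j,(x-d_j)^+)$. The terms with $(x-d_j)^+\ge y^*$ add up to at most $1$ over all blocks. If $(x-d_j)^+<y^*$, then \eqref{eq:tail} gives
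\[
m^{1/2}\le m^{1-\alpha\eta}\le Cn(1+x)^{-\alpha}\le Cnp(x).
\]
Since $\log m$ grows geometrically from block to block, these terms add up to at most $C\log(1+np(x))$.

It remains to consider the times up to $m_0$. The number of nodes present after step $m_0$ and the mass $\Lambda\{s\le m_0\}$ both lie in $[0,m_0+C]$. For the Gaussian part,
\[
E\sup_x|X(1_{\{D\ge x,\,s\le m_0\}})|\le E\sup_x|W_1(1_{\{D\ge x,\,s\le m_0\}})|+E\int_0^{m_0}|q|\le Cm_0^{1/2}.
\]
Here we compared the first term with a Brownian motion by the Sudakov--Fernique inequality, and used $Eq(t)^2\le C/t$ for the second. So this part is at most $r/4$ with probability $1-O(r^{-1/2})$. As $m_0\le r/4$, we obtain \eqref{eq:main}.

Finally, \eqref{eq:good1} bounds the degrees of the nodes created after step $m_0$ by $n^{1/\alpha}+C$. By \eqref{eq:kappa}, the other degrees are at most $R_{m_0}+C\le Cm_0\rho(m_0)\le rn^{1/\alpha}$.
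\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $k:=n^{1/(2\alpha+2)}$ and $\eps>0$. By \eqref{eq:tail}, the degrees $x$ with $k\le np(x)\le2k$ satisfy $nP\{D=x\}\asymp k/x\to0$. So their range contains $\lceil k^{1/2}\rceil$ disjoint intervals $I$ with $nP\{D\in I\}\sim\eps\log n$, each consisting of $O(x\log n/k)$ integers.

For $a>0$ and $y\ge1$ we have $\NB(y;a,\theta)\le Cy^{a-1}\rho^{-a}\e^{-y/\rho}\le C/y$. Hence the function $G$ belonging to $g=1_I$ tends to $0$ uniformly, and $EG(T)^2=o(P\{D\in I\})$. By \eqref{eq:hardy}, the variables $n^{1/2}Z(1_I)$ have variances $\sim\eps\log n$, and their correlations tend to $0$ uniformly. By Sudakov's minoration and Gaussian concentration, their minimum is below $-c_1\eps^{1/2}\log n$ with probability tending to $1$, where $c_1>0$ does not depend on $\eps$.

Choose $\eps$ with $c_1\eps^{1/2}\ge3\eps$. Then $\tilde N_n$ increases by at least $\eps\log n$ across one of the intervals. But $N_n$ is nonincreasing, so the error at one end of that interval is at least $(\eps/2)\log n$.
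\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hill}]
Write $k_y:=np(y)$. By \eqref{eq:hardy} and the Sudakov--Fernique inequality, $E\sup\{n^{1/2}|Z(y)|:k_y\le2^i\}\le C2^{i/2}$ for all $i\in\mathbb Z$. By Markov's inequality and a sum over $i$, with probability at least $1-C/r$,
\begin{equation}\label{eq:Zbound}
|\tilde N_n(y)-k_y|\le r\big(k_y^{2/3}+k_y^{1/3}\big)\qquad\text{for all }y .
\end{equation}
We work on the intersection of this event with that of Theorem \ref{th:main}. Use \eqref{eq:main} for $y\le rn^{1/\alpha}$, and use \eqref{eq:Zbound} together with $N_n(y)=0$ for larger $y$. Since $k_y\asymp k(y/x)^{-\alpha}$, we obtain for $l=0,1$
\begin{equation}\label{eq:sums}
\sum_{y>x}|N_n(y)-\tilde N_n(y)|\frac{\log^l(y/x)}y\le C_r\log^{2+l}k,\qquad
\sum_{y>x}|\tilde N_n(y)-k_y|\frac{\log^l(y/x)}y\le C_rk^{2/3}.
\end{equation}
Also $\sup_{y\ge x}|N_n(y)-\tilde N_n(y)|\le C_r\log k$, and both $N_n(x)$ and $\tilde N_n(x)$ equal $k(1+O_r(k^{-1/3}))$.

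The numbers $H(x)$ are bounded away from $0$ and $\infty$. By \eqref{eq:sums}, so are $H[N_n](x)$ and $H[\tilde N_n](x)$ for $k\ge C_r$. On such a range, $H\mapsto z^{-1/H}$ is Lipschitz uniformly in $z\ge1$. This proves \eqref{eq:KSapprox}. Finally, \eqref{eq:Hillapprox} follows from \eqref{eq:sums} and the $L^2$ expansion
\[
g_x=\sum_{y>x}1_{[y,\infty)}\log\frac y{y-1}-H(x)1_{[x,\infty)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dom}]
By \eqref{eq:hardy} and approximation, we may assume that $g$ has finite support. We regard $G$ and $\hat G$ as functions of $u:=-\alpha^{-1}\log T$, and primes denote derivatives in $u$. Both functions are finite sums of decaying exponentials. Since $u$ is exponential with rate $\alpha$,
\begin{equation}\label{eq:parts}
Ef'(u)=\alpha Ef(u)\qquad\text{whenever }f(0)=0
\end{equation}
and $f,f'$ are bounded.

Put $\varphi:=\hat G/\sigma$ and $q:=1-\e^{-u}$. Then $\varphi(0)=Eg(D)/\sigma=0$ and $G=\sigma\varphi-\mu\varphi'$. Dropping the index $J$, we can write \eqref{eq:psi} as
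\[
\psi_g=g-(b\varphi-e\varphi')-\xi\varphi',\qquad\xi:=(a+Y)\e^{-u}-a .
\]
Given $u$ and $J$, the variable $\xi$ has mean $0$ and variance $aq$. It equals $q$ times the score of $Y$ with respect to $u$, so $E(g\xi\mid u)=qG'$. Therefore
\[
Eg^2-E\psi_g^2=E\big[2g(b\varphi-e\varphi')-(b\varphi-e\varphi')^2\big]+E\big[q(2G'\varphi'-\nu\varphi'^2)\big].
\]
We have $2G'\varphi'=2\sigma\varphi'^2-\mu(\varphi'^2)'$. Applying \eqref{eq:parts} to $q\varphi'^2$ gives $E[q(\varphi'^2)']=E[(\alpha q+q-1)\varphi'^2]$. So the last expectation in the display equals $\mu E\varphi'^2$.

In Example II we have $b\varphi-e\varphi'=G$, so the first expectation is $EG^2$. Applying \eqref{eq:parts} to $\varphi^2$ gives $EG^2=\mu^2E\varphi'^2$. Since $\mu=m$, the stated identity follows.

In Example I, let $\pi_*:=\pi_1+\pi_3$, so that $\mu=1-\pi_3$ and $\sigma=1+\pi_*\delta$. Let $G_1(u)$ and $G_3(u)$ be the means of $g$ at time $u$ for the pure birth process with rates $k+\delta$, started in $0$ and in $1$ respectively. These are the conditional means of $g(D)$ for types 1 and 3. We have $b=1+\delta$ for these two types, $g(D)=0$ for type 2, and $e^2=e$. By \eqref{eq:parts}, $2EG\varphi=\sigma E\varphi^2$ and
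\[
E(b\varphi-e\varphi')^2=\big(Eb^2-\alpha E(be)\big)E\varphi^2+\mu E\varphi'^2 .
\]
Hence
\[
Eg^2-E\psi_g^2=A_1E\varphi^2-2\pi_1EG_1\varphi',
\]
where $A_1:=(1+\delta)\sigma-Eb^2+\alpha E(be)=\pi_2\delta+\sigma+\alpha\pi_1\delta$.

The backward equation $G_1'=\delta(G_3-G_1)$ gives $G=\pi_*G_1+\pi_3G_1'/\delta$. Since $G_1(0)=g(0)=0$, identity \eqref{eq:parts} yields $EG_1G=A_2EG_1^2$ with $A_2:=\pi_*+\alpha\pi_3/(2\delta)$. So
\[
\mu EG_1\varphi'=\sigma EG_1\varphi-A_2EG_1^2\le\frac{\sigma^2}{4A_2}E\varphi^2 .
\]
It remains to check that $2A_1A_2\ge\pi_1\alpha\sigma$. Using $\sigma=\alpha\mu$ and $\sigma/\delta\ge\pi_*\ge\pi_1$, we get
\[
2A_1A_2\ge\sigma\pi_*+\alpha\pi_3\sigma/\delta+\alpha\pi_1\pi_*\delta\ge\pi_1\alpha(\mu+\pi_3+\pi_*\delta)=\pi_1\alpha\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bands}]
Let $n^*:=\lceil np(1)\rceil$. By \cite{MvZ}, the centered counting function of $n^*$ uniform variables can be coupled with $(n^*)^{1/2}\mathbb B$ so that, for all $1\le d\le n^*$ and $t>0$, their distance on $[0,d/n^*]$ exceeds $C\log d+t$ with probability at most $C\e^{-ct}$. Take $d=2^i\wedge n^*$ and $t=r+i$. This shows that $U_n^*-(n^*)^{1/2}\mathbb B\circ F\in\mathcal E/2$ with probability at least $1-C\e^{-cr}$.

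Let $\tilde U(x):=n^{1/2}(Z(x)-F(x)Z(1))$. By concavity, $F(x)\log(1+np(1))\le\log(1+np(x))$. So Theorem \ref{th:main} gives $U_n-\tilde U\in\mathcal E/2$ with probability at least $1-Cr^{-c}$.

Apply Theorem \ref{th:dom} to linear combinations of the functions $1_{[x,\infty)}-F(x)1_{[1,\infty)}$. It shows that the covariance of $\tilde U$ is dominated by that of $(n^*)^{1/2}\mathbb B\circ F$. The set $\mathcal C+\mathcal E/2$ is convex and symmetric, and it is closed because $\mathcal E$ is compact. By Anderson's inequality \cite{And}, $\tilde U$ is at least as likely to lie in this set as $(n^*)^{1/2}\mathbb B\circ F$. Combining the three statements proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ci}]
Let $v(x):=Eg_x(D)^2$, which is of order $p(x)$ by \eqref{eq:tail}. For $x\le y$, the function $g_x-g_y$ is constant on $[y,\infty)$, so $Eg_xg_y=v(y)$. By Theorem \ref{th:dom}, the covariance of $(n^{1/2}Z(g_x))_x$ is thus dominated by that of a Brownian motion $w$ evaluated at the times $nv(x)$.

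Fix $\beta'\in(\beta,1)$. The martingale $(1+u/u_n)^{-1/2}\exp\big(w(u)^2/(2(u+u_n))\big)$ reaches $1/\beta'$ with probability at most $\beta'$. By Anderson's inequality, with probability at least $1-\beta'$,
\[
n^{1/2}|Z(g_x)|\le f_{\beta'}(nv(x))\qquad\text{for all }x\ge1 .
\]

Fix $r$ and work also on the event used in the proof of Corollary \ref{cor:hill}. For large $n$, the inequality $N_n(x)\ge k_n$ implies that $k:=np(x)$ is at least $k_n/2$. Summation by parts and \eqref{eq:sums} give $\hat V(x)=nv(x)(1+O_r(k^{-1/3}))$. Put $\omega:=nv(x)+u_n$. Then $\omega\ge ck$ and $\log(\omega/u_n)\le C\log k$, so that
\begin{gather*}
f_\beta(nv(x))-f_{\beta'}(nv(x))\ge c_{\beta,\beta'}(\omega/\log k)^{1/2},\\
|f_\beta(\hat V(x))-f_\beta(nv(x))|\le C_{r,\beta}\,k^{-1/3}(\omega\log k)^{1/2}.
\end{gather*}
Hence $f_\beta(\hat V(x))\ge f_{\beta'}(nv(x))+C_r\log^2k$ for large $n$, uniformly in these $x$. By \eqref{eq:Hillapprox}, the lower limit in the assertion is at least $1-\beta'-Cr^{-c}$. Let $r\to\infty$ and $\beta'\downarrow\beta$.
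\end{proof}

\end{document}
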